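\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\PSl}{PSl}
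\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Symp}{Sp}
\begin{document}
\title[The Arakelov bound and the Schwarz lemma]{Families of abelian
varieties reaching the Arakelov bound, via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a smooth connected projective curve $Y$ over $\C$ and a finite subset
$S$, with complement $U$. Let $f:A\to Y$ be a family of $g$-dimensional
abelian varieties, in the sense that $A_0=f^{-1}(U)$ is an abelian scheme
over $U$. As a standing assumption, $R^1f_*\Z_{A_0}$ has unipotent local
monodromy at each point of $S$. The Hodge bundle extends to a subbundle
$\sE^{1,0}$ of the Deligne extension of $R^1f_*\Z_{A_0}\otimes\sO_U$, with
quotient $\sE^{0,1}$, and the Gauss--Manin connection induces the Higgs field
$$
\theta:\sE^{1,0}\longrightarrow \sE^{0,1}\otimes\Omega^1_Y(\log S).
$$
Write $\sE^{1,0}=\sF^{1,0}\oplus\sN^{1,0}$ as in \cite{Kol}, where
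$\sF^{1,0}$ is ample, of rank $g_0$, and where $\sN^{1,0}$ is flat and
annihilated by $\theta$. The family {\em reaches the Arakelov bound} if
$$
2\deg\sF^{1,0}=g_0\deg\Omega^1_Y(\log S).
$$
The decomposition of $\sE^{1,0}$ serves only to formulate this condition.
All we shall use are the immediate consequences
\begin{equation}\label{bound}
\rank\theta\leq g_0,\qquad 2\deg\sE^{1,0}=g_0\deg\Omega^1_Y(\log S),
\end{equation}
and $\deg\Omega^1_Y(\log S)>0$ in case $g_0>0$.

The aim of this note is a short and elementary proof of the following theorem
of Viehweg and Zuo (\cite[Theorem 0.2]{VZ02}, published in \cite{VZ04}).

\begin{theorem}\label{main}
Suppose that $f:A\to Y$ reaches the Arakelov bound and that
$S\neq\emptyset$. Then for some finite \'etale covering $\pi:Y'\to Y$ the
family $A\times_YY'$ is isogenous to
$$
B\times \underbrace{E\times_{Y'}\cdots\times_{Y'}E}_{g_0}.
$$
Here $B$ is a complex abelian variety of dimension $g-g_0$, and $E\to Y'$ is
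a semi-stable family of elliptic curves which reaches the Arakelov bound
with respect to $S'=\pi^{-1}(S)$.
\end{theorem}

As in \cite{VZ02}, an isogeny of families is an isogeny of the generic
fibres or, equivalently, of the abelian schemes over $U'=Y'\setminus S'$.
The modularity of $E$, which has a separate proof in \cite{VZ02}, can be
read off from our construction.

\begin{addendum}\label{modular}
For $g_0>0$ the curve $U'$ is the quotient of the upper half plane $\sH$ by
a finite index subgroup of $\Sl_2(\Z)$, in such a way that the fibre of $E$
over the class of $z$ is $\C/(\Z z+\Z)$.
\end{addendum}

The proof of \ref{main} in \cite{VZ02} has four stages. Simpson's
correspondence on non-compact curves splits the variation of Hodge
structures, and the endomorphisms of its non-unitary part, over $\C$.
Deligne's semisimplicity theorem and a rigidity argument descend the
splittings to $\bar\Q$. Galois conjugation descends them to $\Q$. Finally the
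elliptic curve is found by means of the classification of endomorphism
algebras of abelian varieties and the compactness of the moduli of false
elliptic curves. The argument sketched by M\"oller, Viehweg and Zuo for
\cite[Corollary 0.10]{MVZ} also rests on Simpson's correspondence and on the
descent through $\bar\Q$. Another route is to show first that $U$ is a
Shimura curve and to appeal to Satake's classification; see the introductions
of \cite{VZ04} and \cite{Pet}. For recent work on higher dimensional bases
we refer to \cite{CGT}.

None of these tools is needed here. In Section \ref{real} the Schwarz lemma
in one variable and the maximum principle give an explicit formula for the
period map. In Section \ref{rational} two local monodromy operators show
that this formula is defined over $\Q$. The elliptic curve is then visible in
the formula, and in Section \ref{integral} it only remains to remove a finite
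monodromy group.

Several of the ideas have predecessors. Bounding $\deg\sE^{1,0}$ by comparing
the Hodge and the Poincar\'e metric goes back to Faltings \cite{Fal}; see also
\cite{De87}. For compact bases, diagonal discs have been characterized by
differential geometric means by Eyssidieux and Mok \cite{EM}, and the case of
equality in the Ahlfors--Schwarz lemma has been exploited by Spinaci
\cite{Spi}; see also \cite{Rig}. The work closest to Section \ref{real} is
\cite[Section 3]{MV}, where M\"oller and Viehweg, following Abate, put an
extremal disc into the block form that appears in our Step 3, and study its
stabilizer. They pass from the Arakelov equality to extremality by way of the
tensor product decomposition of \cite{VZ04}, whereas we prove extremality
directly. We take from \cite{VZ02} the use of two principles: a unitary
unipotent operator is trivial, and a unitary group of integral matrices is
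finite. Producing a rational structure from two opposite parabolic elements
is a classical device for arithmetic Fuchsian groups. Our contribution is to
combine these into a proof which bypasses the four stages above.

Apart from the Schwarz lemma and the maximum principle, we rely on the
following standard facts.
\begin{enumerate}
\item[a)] If $\deg\Omega^1_Y(\log S)>0$, then $U=\Gamma\backslash\sH$ with
$\pi_1(U)\simeq\Gamma\subset\PSl_2(\R)$. The {\em cusp loops}, i.e.\ the
conjugates of small circles around the points of $S$, in either
orientation, are parabolic.
\item[b)] A line bundle of degree zero on $Y$ has a flat hermitian metric.
\item[c)] For a complex symmetric matrix $M$ there is a unitary matrix $P$
such that $P^tMP$ is diagonal with non-negative entries
(\cite[Corollary 4.4.4]{HJ}).
\item[d)] Over a smooth complex variety, $R^1f_*\Q$ is an anti-equivalence
from abelian schemes up to isogeny to those polarizable $\Q$-variations of
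Hodge structures of type $\{(1,0),(0,1)\}$ whose monodromy preserves a
lattice (\cite[4.4.3]{De71}).
\end{enumerate}

\section{Splitting over $\R$}\label{real}

From now on $f$ reaches the Arakelov bound. We assume that $g_0>0$, and
postpone the easy case $g_0=0$ to the end of the proof of \ref{main}.

Choose any uniformization $U=\Gamma\backslash\sH$. On $\sH$ the local system
$R^1f_*\Z_{A_0}$ becomes a constant lattice $V_\Z$, with an alternating form
$Q$ given by a polarization, and with monodromy
$\rho:\Gamma\to\Symp(V_\Z,Q)$. The Hodge subspaces $V^{1,0}_z\subset V_\C$
are $Q$-isotropic, depend holomorphically on $z\in\sH$, and satisfy
$V^{1,0}_{\gamma z}=\rho(\gamma)V^{1,0}_z$. The constant hermitian form
$h(x,y)=iQ(x,\bar y)$ is positive definite on $V^{1,0}_z$. It is negative
definite on the complex conjugate of $V^{1,0}_z$, which is also the
$h$-orthogonal complement.

\begin{proposition}\label{period}
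There are a real vector space $T$ of dimension $g_0$, a $Q$-orthogonal
decomposition $V_\R=(\R^2\otimes T)\oplus W$, and a Hodge decomposition
$W_\C=W^{1,0}\oplus\overline{W^{1,0}}$, such that
\begin{equation}\label{formula}
V^{1,0}_z=\Big(\tbinom{z}{1}\otimes T_\C\Big)\oplus W^{1,0}
\qquad\mbox{for all }z\in\sH.
\end{equation}
Moreover, $\iota(m)=(m\otimes\id_T)\oplus\id_W$ preserves $Q$ for all
$m\in\Sl_2(\R)$.
\end{proposition}

\begin{proof}
{\em Step 1: an inequality at each point.}
Given $z_0\in\sH$, identify $\sH$ with the unit disc by
$w=(z-z_0)/(z-\bar z_0)$, and let $e_1,\ldots,e_g$ be an orthonormal basis of
$V^{1,0}_{z_0}$. The positive subspace $V^{1,0}_z$ meets the negative subspace
spanned by the $\bar e_k$ only in zero. Hence it has a basis
$$
s_j=e_j+\sum_{k=1}^g Z_{kj}(w)\,\bar e_k,\qquad j=1,\ldots,g,
$$
with $Z$ holomorphic on the disc and $Z(0)=0$. Isotropy says that $Z$ is
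symmetric. In this basis $h$ is given by $1-Z^*Z$, which is therefore
positive definite. In particular the columns of $Z$ have length less than
one. The derivative $Z'(w)$ is a matrix for $\theta$, so
$\rank Z'(w)\leq g_0$ for all $w$.

A unitary change of the basis $(e_j)$ replaces $Z$ by $P^tZP$. By c) we can
arrange that
$$
Z'(0)=\diag(\lambda_1,\ldots,\lambda_{g_0},0,\ldots,0),
\qquad\lambda_j\geq0.
$$
The Schwarz lemma for $Z_{jj}$ gives $\lambda_j\leq1$.

\smallskip
{\em Step 2: all $\lambda_j$ are equal to one.}
By (\ref{bound}) the line bundle
$$
\sM=(\det\sE^{1,0})^{2}\otimes\Omega^1_Y(\log S)^{-g_0}
$$
has degree zero, hence a flat metric $\|\cdot\|_0$. Over $U$ it has a second
metric $\|\cdot\|$, induced by $h$ and by the Poincar\'e metric
$|dw|/(1-|w|^2)$. Let $u=\log(\|\cdot\|/\|\cdot\|_0)$, a smooth function on
$U$. For the holomorphic frame
$\sigma=(s_1\wedge\cdots\wedge s_g)^2\otimes(\partial/\partial w)^{g_0}$ the
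function $\log\|\sigma\|_0$ is harmonic, whereas
\begin{align*}
\log\|\sigma\|&=\log\det(1-Z^*Z)-g_0\log(1-|w|^2)\\
&=\sum_{j=1}^{g_0}(1-\lambda_j^2)\,|w|^2+O(|w|^3).
\end{align*}
Consequently
\begin{equation}\label{laplace}
\frac{\partial^2u}{\partial w\,\partial\bar w}\Big|_{w=0}
=\sum_{j=1}^{g_0}(1-\lambda_j^2)\geq0 .
\end{equation}
As $z_0$ was arbitrary, $u$ is subharmonic on $U$.

Around each $s\in S$ choose a coordinate disc $|q|<1$, centred at $s$, these
discs being disjoint. There the Deligne extension is by definition generated
by the sections $\exp(-\frac{\log q}{2\pi i}N)v$, with $v$ flat and with $N$
the nilpotent logarithm of the local monodromy. So for $q\to0$ and
$0\leq\arg q<2\pi$, the coordinates of a local section of $\sE^{1,0}$ in a
flat basis are bounded by a power of $-\log|q|$. Since $h$ is constant in
such a basis, the same holds for the norm of the section. The vector field
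$q\,\partial/\partial q$ has bounded norm near $s$, because by the Schwarz
lemma the Poincar\'e metric of $U$ is at most that of the punctured disc,
$|dq|/(-2|q|\log|q|)$. Altogether, for some constant $C$ and for small $q$,
$$
u\leq C\log(-\log|q|).
$$
Thus for $\epsilon>0$ the subharmonic function $u+\epsilon\log|2q|$ tends to
$-\infty$ at $s$. Applying the maximum principle and letting $\epsilon\to0$,
we find that $u\leq\max_{|q|=1/2}u$ on $0<|q|\leq1/2$. Hence $u$ attains a
maximum on $U$, and is constant. Now (\ref{laplace}) gives
$\lambda_1=\cdots=\lambda_{g_0}=1$.

\smallskip
{\em Step 3: the period map.}
Take $z_0=i$, and let $j\leq g_0$. By the case of equality in the Schwarz
lemma, $Z_{jj}(w)=w$. The other entries of the $j$-th column then satisfy
$|Z_{kj}(w)|^2<1-|w|^2$, so they vanish by the maximum principle. Being
symmetric, $Z$ has the block form
$$
Z(w)=\begin{pmatrix}w\cdot 1_{g_0}&0\\0&Z_1(w)\end{pmatrix}.
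$$
From $\rank Z'\leq g_0$ we get $Z_1'=0$, and so $Z_1=0$.

The vectors $a_j=e_j+\bar e_j$ and $b_j=i(e_j-\bar e_j)$, for
$j=1,\ldots,g$, form a basis of $V_\R$, and the planes $\R a_j+\R b_j$ are
mutually $Q$-orthogonal. We have shown that $V^{1,0}_z$ is spanned by the
$e_j$ with $j>g_0$ and by
$$
(z+i)s_j=(z+i)e_j+(z-i)\bar e_j=za_j+b_j,\qquad j\leq g_0.
$$
Let $W$ be the sum of the planes with $j>g_0$, and $W^{1,0}$ the span of the
corresponding $e_j$. Let $T$ have a basis $t_1,\ldots,t_{g_0}$, and identify
$\binom10\otimes t_j$ with $a_j$ and $\binom01\otimes t_j$ with $b_j$. Then
(\ref{formula}) holds. The map $\iota(m)$ acts on each of the planes with
determinant one, so it preserves $Q$.
\end{proof}

Formula (\ref{formula}) determines the monodromy up to a compact group.

\begin{lemma}\label{monodromy}
There is a compact subgroup $K$ of $\Gl(T)\times\Gl(W)$ with the following
properties.
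\begin{enumerate}
\item[i)] If $m\in\Sl_2(\R)$ lifts $\gamma\in\Gamma$, then
$\rho(\gamma)=(m\otimes\alpha)\oplus\beta$ for some $(\alpha,\beta)\in K$.
\item[ii)] If $\gamma$ is a cusp loop and $m$ its unipotent lift, then
$\rho(\gamma)=\iota(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ consist of those $k\in\Symp(V_\R,Q)$ which preserve every
$V^{1,0}_z$. It is compact, being closed in the stabilizer of $V^{1,0}_i$,
which is the unitary group of $(V^{1,0}_i,h)$. An element $k\in K$ preserves
$\bigcap_zV^{1,0}_z=W^{1,0}$, hence $W$ and $W^\perp=\R^2\otimes T$. Write
its restriction to $W^\perp$ as a $2\times2$ matrix with entries
$k_{\mu\nu}\in\End(T)$. The invariance of $\binom z1\otimes T_\C$ means that
$$
zk_{11}+k_{12}=z(zk_{21}+k_{22})\qquad\mbox{for all }z\in\sH.
$$
Comparing coefficients, we see that $k=(1\otimes\alpha)\oplus\beta$. So $K$
is a subgroup of $\Gl(T)\times\Gl(W)$, and it commutes with the image of
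$\iota$.

Both $\rho(\gamma)$ and $\iota(m)$ preserve $Q$ and send $V^{1,0}_z$ to
$V^{1,0}_{\gamma z}$. Hence $k=\iota(m)^{-1}\rho(\gamma)$ lies in $K$, which
proves i). In ii), the two factors $\iota(m)^{-1}$ and
$\rho(\gamma)=\iota(m)k$ are unipotent and commute. So $k$ is a unipotent
element of a compact group, and $k=\id$.
\end{proof}

\section{Splitting over $\Q$}\label{rational}

Assume from now on that $S\neq\emptyset$. Then $\Gamma$ is free of rank
$\deg\Omega^1_Y(\log S)+1\geq2$. It is not solvable, so it fixes no point of
the boundary of $\sH$. A cusp loop $\gamma_1$ therefore has a conjugate
$\gamma_2$ with a different fixed point. Choose the coordinate $z$ on $\sH$
such that the two fixed points are $\infty$ and $0$. After rescaling $z$, and
inverting $\gamma_1$ if necessary, the unipotent lifts are
$$
m_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\mbox{and}\quad
m_2=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c\neq0.
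$$
We apply Section \ref{real} to this uniformization.

\begin{lemma}\label{qsplit}
There are $\Q$-structures $T_\Q$ on $T$ and $W_\Q$ on $W$ with
$$
V_\Q=(\Q^2\otimes T_\Q)\oplus W_\Q .
$$
\end{lemma}

\begin{proof}
The operators $N_\nu=\rho(\gamma_\nu)-\id$ are defined over $\Q$, and by
\ref{monodromy}, ii),
$$
N_1=\left(\begin{pmatrix}0&1\\0&0\end{pmatrix}\otimes\id_T\right)\oplus0,
\qquad
N_2=\left(\begin{pmatrix}0&0\\c&0\end{pmatrix}\otimes\id_T\right)\oplus0 .
$$
So the subspaces ${\rm Ker}\,N_1\cap{\rm Ker}\,N_2=W$ and
${\rm Im}\,N_1=\binom10\otimes T$ are defined over $\Q$. Write $W_\Q$ and
$\binom10\otimes T_\Q$ for their rational points. The number
$c=\tr(N_1N_2)/g_0$ is rational, and $c^{-1}N_2$ sends $\binom10\otimes t$ to
$\binom01\otimes t$. Hence $V_\Q$ contains
$(\Q^2\otimes T_\Q)\oplus W_\Q$, and the dimensions agree.
\end{proof}

\section{Lattices and isogenies}\label{integral}

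\begin{proposition}\label{finite}
There is a normal subgroup $\Gamma'\subset\Gamma$ of finite index, containing
all cusp loops, such that each $\gamma\in\Gamma'$ has a lift
$m_\gamma\in\Sl_2(\Q)$ with $\rho(\gamma)=\iota(m_\gamma)$.
\end{proposition}

\begin{proof}
Embed $\End(T)$ in $\End(V_\R)$ by $\phi\mapsto(1\otimes\phi)\oplus0$, and
consider
$$
R=\End(T)\oplus W\subset\End(V_\R)\oplus V_\R .
$$
By \ref{monodromy}, i), this subspace is $\Gamma$-invariant, and $\gamma$
acts on it by
$$
(\phi,x)\longmapsto(\alpha\phi\alpha^{-1},\beta x),
\qquad(\alpha,\beta)\in K.
$$
By \ref{qsplit} it is defined over $\Q$, so its intersection with
$\End(V_\Z)\oplus V_\Z$ is a $\Gamma$-invariant lattice in $R$. The image of
$\Gamma$ in $\Gl(R)$ lies in a compact group and preserves a lattice, hence
it is finite.

Let $\Gamma'$ be the kernel. It contains the cusp loops by \ref{monodromy},
ii). For $\gamma\in\Gamma'$ we have $\beta=\id$, and $\alpha$ is a real
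scalar, equal to $\pm1$ since $K$ is compact. So
$\rho(\gamma)=\iota(m_\gamma)$ for one of the two lifts $m_\gamma$ of
$\gamma$. This matrix is rational by \ref{qsplit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_0>0$. Since $\Gamma'$ contains all cusp loops, the covering
$U'=\Gamma'\backslash\sH\to U$ extends to a finite \'etale covering
$\pi:Y'\to Y$. As $\iota$ is injective, $\gamma\mapsto m_\gamma$ is a
representation of $\Gamma'$ on $\Q^2$. Together with the lines
$\C\binom z1$ it defines a $\Q$-variation of Hodge structures $\LL$ of rank
two on $U'$. By (\ref{formula}), \ref{qsplit} and \ref{finite}, a basis of
$T_\Q$ yields an isomorphism of $\Q$-variations of Hodge structures
\begin{equation}\label{sum}
\pi^*R^1f_*\Q_{A_0}\simeq\LL^{\oplus g_0}\oplus W_\Q ,
\end{equation}
with $W_\Q$ constant. Each summand inherits from the left hand side a
polarization, an invariant lattice and unipotent local monodromies. By d),
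$\LL$ comes from a family of elliptic curves $E_0\to U'$, the Hodge structure
$W_\Q$ comes from an abelian variety $B$ of dimension $g-g_0$, and
(\ref{sum}) gives the required isogeny.

The local monodromies being unipotent, the minimal model $E\to Y'$ of $E_0$
is semi-stable. Let $\sL$ be its extended Hodge bundle. Deligne extensions
commute with direct sums and with \'etale pullback, so
$\pi^*\sE^{1,0}\simeq\sL^{\oplus g_0}\oplus\sO_{Y'}^{\oplus(g-g_0)}$. By
(\ref{bound}),
$$
2\deg\sL=\deg\pi\cdot\deg\Omega^1_Y(\log S)=\deg\Omega^1_{Y'}(\log S')>0 .
$$
Thus $\sL$ is ample and $E\to Y'$ reaches the Arakelov bound.

Finally let $g_0=0$. Then $\theta=0$, and the Hodge decomposition is constant
on the universal covering of $U$. The monodromy group is unitary and
integral, hence finite, and so the unipotent local monodromies are trivial.
The kernel of the monodromy thus defines a finite \'etale covering of $Y$ on
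which the variation of Hodge structures is constant. By d) the pullback of
$A$ is isogenous to a constant family, as claimed.
\end{proof}

\begin{proof}[Proof of Addendum \ref{modular}]
The integral cohomology of the fibres of $E_0$ is a lattice in $\Q^2$
invariant under all $m_\gamma$. Write it as $\delta\Z^2$, with
$\delta\in\Gl_2(\Q)$ of positive determinant. In the coordinate
$z'=\delta^{-1}z$ the group $\Gamma'$ acts by the matrices
$\delta^{-1}m_\gamma\delta\in\Sl_2(\Z)$, and the fibre of $E_0$ has periods
$z'$ and $1$. These matrices form a subgroup of finite index, because $U'$
has finite hyperbolic area.
\end{proof}

\begin{remark}
For $g=g_0=1$ the action of $\Gamma$ on $R$ is trivial. So $Y'=Y$, and one
may take $E_0=A_0$. Hence \ref{modular} contains the modularity of
non-isotrivial semi-stable families of elliptic curves reaching the Arakelov
bound, \cite[Proposition 0.1]{VZ02}.
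\end{remark}

\end{document}
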